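\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newcommand{\D}{\mathscr{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\Q}{\overline{Q}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\numberwithin{equation}{section}

\title[Hartogs' phenomenon for $k$-CF functions]{Hartogs' phenomenon for $k$-CF functions over the right quaternionic Heisenberg group and nilpotent Lie groups of step two}
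\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Hartogs' extension phenomenon for $k$-CF functions on the right quaternionic Heisenberg group of dimension $4n+3$ holds for every $k\geq0$ if $n\geq2$, and fails for every $k$ if $n=1$. It was known for $n\geq4$, $k\geq2$. More generally, we give a necessary and sufficient condition for this phenomenon on an arbitrary nilpotent Lie group $\HH^n\times\R^r$ of step two. This covers all right-type groups and all rigid quadratic hypersurfaces in $\HH^{n+1}$. The extension is obtained from compactly supported solutions of the nonhomogeneous tangential $k$-Cauchy-Fueter equation.
\end{abstract}
\maketitle

\section{Introduction}
Hartogs' theorem in several complex variables follows from the existence of compactly supported solutions of the $\overline\partial$-equation, as Ehrenpreis \cite{Eh} observed. For CR functions the $\overline\partial_b$-equation takes its place, and extension then depends on the Levi form (cf. \cite{He,Na}). In quaternionic analysis the role of $\overline\partial$ is played by the $k$-Cauchy-Fueter operators, whose solutions also have the Hartogs property \cite{W10}. Their restrictions to a hypersurface are the tangential $k$-Cauchy-Fueter operators.

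The model case is the \emph{right quaternionic Heisenberg group} $\mathscr H=\HH^n\times{\rm Im}\,\HH$, with
\[
(x,t)\cdot(y,s)=\Big(x+y,\ t+s+2\,{\rm Im}\sum_lx_l\overline{y_l}\Big).
\]
On this group Shi and Wang \cite{SW} constructed, for $k=0,1,\dots$, the tangential $k$-Cauchy-Fueter complex
\[
0\to C^\infty(\Omega,\mathscr V_0)\xrightarrow{\D_0}C^\infty(\Omega,\mathscr V_1)\xrightarrow{\D_1}\cdots,\qquad \mathscr V_0=\odot^k\C^2 .
\]
The distributions $u$ on $\Omega$ with $\D_0u=0$ are the \emph{$k$-CF functions}, and form a space $\mathcal A_k(\Omega)$. We say that \emph{Hartogs' phenomenon holds} if, whenever $\Omega$ is open, $K\subset\Omega$ is compact and $\Omega\setminus K$ is connected, every $u\in\mathcal A_k(\Omega\setminus K)$ is the restriction of some $U\in\mathcal A_k(\Omega)$.

Shi and Wang proved this for bounded $\Omega$ when $\dim\mathscr H\geq19$ and $k\geq2$ \cite[Theorem 1.1]{SW}. Both restrictions arise in their $L^2$ estimate on a compact quotient of $\mathscr H$. Later Wang \cite{W23} extended the complexes to right-type groups, and obtained there a Malgrange-type vanishing theorem under M\'etivier's condition (H) and a Hartogs-Bochner extension under a moment condition. See \cite{SR} for a Bochner-Martinelli type formula on such groups. To our knowledge, the remaining cases of Hartogs' phenomenon on $\mathscr H$ have been open. We settle all of them.

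\begin{thm}\label{t:H}
Let $k=0,1,2,\dots$. Hartogs' phenomenon for $k$-CF functions holds on $\mathscr H$ if and only if $\dim\mathscr H\geq11$. If $\dim\mathscr H=7$, there is a rational $k$-CF function on $\mathscr H\setminus\{0\}$ with no $k$-CF extension across the origin.
\end{thm}

This is a special case of a classification. Let $n,r\geq1$, and let $\omega:\HH^n\times\HH^n\to\R^r$ be any antisymmetric real bilinear map. Consider the group $G=\HH^n\times\R^r$ with
\begin{equation}\label{mul}
(x,t)\cdot(y,s)=\big(x+y,\ t+s+\tfrac12\omega(x,y)\big).
\end{equation}
Put $\omega_\lambda=\lambda\cdot\omega$. The group is \emph{stratified} if $\omega_\lambda\neq0$ for all $\lambda\in\R^r\setminus\{0\}$. Let $\mathbb S^2$ be the sphere of unit imaginary quaternions. For $\bp\in\mathbb S^2$, call $\omega_\lambda$ \emph{$\bp$-invariant} if $\omega_\lambda(x\bp,y\bp)=\omega_\lambda(x,y)$ for all $x,y$. The group is \emph{right-type} if this holds for all $\lambda$ and $\bp$. For example, $\mathscr H$ is stratified and right-type. The quaternionic counterpart of the cone of positive Levi forms is
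\[
\Sigma:=\left\{\lambda\in\R^r:\ \begin{array}{l}\text{for some }\bp\in\mathbb S^2,\ \omega_\lambda\text{ is $\bp$-invariant}\\ \text{and }\omega_\lambda(x\bp,x)>0\text{ for all }x\neq0\end{array}\right\}.
\]
The operator $\D_0$ is defined on $G$ by the same formula as on $\mathscr H$ (Subsection \ref{s:op}). As in \cite{W23}, the operator for $k=0$ belongs to the theory on right-type groups, and \emph{we always assume $G$ to be right-type when $k=0$}.

\begin{thm}\label{t:G}
Hartogs' phenomenon for $k$-CF functions holds on $G$ if and only if the following three conditions are satisfied:
\begin{enumerate}
\item[(i)] $G$ is stratified;
\item[(ii)] $\Sigma$ has empty interior;
\item[(iii)] either $n\geq2$, or $n=1$, $k\geq2$ and $G$ is not right-type.
\end{enumerate}
In particular, it holds on a right-type group if and only if the group is stratified and $n\geq2$.
\end{thm}

When a condition fails, there is a counterexample with bounded $\Omega$. For hypersurfaces the criterion takes the following form.

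\begin{cor}\label{c:S}
Let $\phi$ be a real quadratic form on $\HH^n$, $n\geq2$, and let $k\geq1$. Hartogs' phenomenon for $k$-CF functions holds on the hypersurface $\{{\rm Re}\,q_{n+1}=\phi(q')\}\subset\HH^{n+1}$ if and only if, for every $\bp\in\mathbb S^2$, the form $\phi(x)+\phi(x\bp)$ is neither zero nor definite.
\end{cor}

We also obtain the compactly supported solutions for which the periodic solutions of \cite{SW} were a substitute.

\begin{thm}\label{t:eq}
Let $G$ be a stratified right-type group with $n\geq2$, and let $k\geq0$. For every compactly supported $\mathscr V_1$-valued distribution $f$ with $\D_1f=0$, the equation $\D_0v=f$ has a unique compactly supported solution. It vanishes on the unbounded component of $G\setminus\supp f$, and it is smooth if $f$ is.
\end{thm}

We do not estimate the Hodge-Laplacian $\D_0\D_0^*+\D_1^*\D_1$. Instead we first solve $\D_0v=f$ formally, in the dual of the space of polynomials. This is possible because the complex characteristic variety has codimension at least two. That condition is known to govern Hartogs' phenomenon for systems with constant coefficients, and locally for elliptic systems (cf. \cite{Eh,Pa}), but $\D_0$ is not elliptic. So we take the Fourier transform in $t$, as is customary on quadric CR manifolds (cf. \cite{PR}). It produces elliptic operators on $\HH^n$ depending holomorphically on $\lambda\in\C^r$. The formal solution solves the transformed equation to infinite order at $\lambda=0$, and analytic continuation solves it for all $\lambda$. Condition (ii) gives the bound needed to invert the Fourier transform.

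In Section 2 we define the operators and establish unique continuation. Section 3 contains an $L^2$ estimate uniform in $\lambda$, and its replacement when it is not available. In Section 4 we solve the nonhomogeneous equation and prove that (i)--(iii) are sufficient. In Section 5 we show by counterexamples that they are necessary. Section 6 treats quadratic hypersurfaces.

\section{The tangential $k$-Cauchy-Fueter operator}
\subsection{Complex horizontal vector fields}
We write $i$ for the complex unit and $(\be_1,\dots,\be_4)=(1,\bi,\bj,\bk)$. For $e\in\HH^n$ the left invariant vector fields
\[
Y_e=\partial_e+\tfrac12\omega(x,e)\cdot\partial_t\qquad\text{satisfy}\qquad[Y_e,Y_{e'}]=\omega(e,e')\cdot\partial_t .
\]
Let $Y_1,\dots,Y_{4n}$ correspond to the standard real basis, and let $\Delta_b=-\sum_aY_a^2$.

Let $\U$ be the algebra of complex left invariant differential operators. It is filtered by the usual \emph{order}. The principal symbol $\sigma$ takes values in $\C[\xi,\lambda]$, with $\sigma(Y_a)=\xi_a$ and $\sigma(\partial_{t_\beta})=\lambda_\beta$. The symbol of a matrix means the part of highest order among all its entries. The algebra is also graded by \emph{weight}, $\U=\bigoplus_j\U_j$, where $Y_a$ has weight $1$ and $\partial_{t_\beta}$ has weight $2$. Linear combinations of the $\partial_{t_\beta}$ are called \emph{central} vector fields.

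For $y\in\HH^n$ put $\Q_y=\sum_a\be_aY_{y\be_a}$. The sum is unchanged if $(\be_a)$ is replaced by another orthonormal basis of $\HH$. Hence $\Q_{yc}=\overline c\,\Q_y$ for $c\in\HH$, and so
\begin{equation}\label{Qy}
\Q_y=\sum_{l=0}^{n-1}\overline{y_l}\,\Q_l,\qquad \Q_l:=\sum_{a=1}^4\be_aY_{4l+a}.
\end{equation}
Following \cite{SW}, we use the representation $\tau$ of $\HH$ and the matrix $\varepsilon$ given by
\[
\tau\Big(\sum_ax_a\be_a\Big)=\begin{pmatrix}x_1+ix_2&-x_3-ix_4\\x_3-ix_4&x_1-ix_2\end{pmatrix},\qquad\varepsilon=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
Let $\D=(Z_A^{A'})$, $A=0,\dots,2n-1$, $A'=0',1'$, be the $2n\times2$ matrix whose rows $2l,2l+1$ are $\tau(\Q_l)\varepsilon$. The entries of its symbol $z=(z_A^{A'})$ are linear coordinates for $\xi\in\C^{4n}$.

For $\zeta=(\zeta_0,\zeta_1)^t\in\C^2$, let $\zeta^\sharp$ be the quaternion for which $\varepsilon\zeta$ is the first column of $\tau(\zeta^\sharp)$. Then $(i\zeta)^\sharp=\zeta^\sharp\bi$, and a $\C^2$-valued function satisfies $\D\zeta=0$ if and only if $\Q_l\zeta^\sharp=0$ for all $l$. Put
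\[
Z_A(\zeta)=\zeta_0Z_A^{0'}+\zeta_1Z_A^{1'},\qquad S_\lambda(\zeta)=\big(\omega_\lambda(Z_A(\zeta),Z_B(\zeta))\big)_{A,B},
\]
where $\omega_\lambda$, $\lambda\in\C^r$, is extended complex bilinearly to horizontal vector fields.

\begin{lem}\label{l:span}
Let $\zeta\neq0$ and $\bp=\zeta^\sharp\bi(\zeta^\sharp)^{-1}$. The $Z_A(\zeta)$ form a basis of $\{Y_e+iY_{e\bp}:e\in\HH^n\}$. For real $\lambda$, $S_\lambda(\zeta)=0$ if and only if $\omega_\lambda$ is $\bp$-invariant.
\end{lem}
\begin{proof}
We may assume that $c=\zeta^\sharp$ is a unit. We have $\Q_yc=\sum_a\be_aY_{y\be_a\overline c}$. The first column of $\tau(\Q_yc)$ thus consists of $Y_e+iY_{e\bp}$ for $e=y\overline c$ and $e=y\bj\overline c$. Letting $y$ run over the standard quaternionic basis gives the first claim. The second follows by taking real and imaginary parts of $\omega_\lambda(e+ie\bp,e'+ie'\bp)$.
\end{proof}
The map $\zeta\mapsto\bp$ is the Hopf map onto $\mathbb S^2$. So $G$ is right-type if and only if $S_\lambda(\zeta)\equiv0$.

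\subsection{The operators $\D_0$ and $\D_1$}\label{s:op}
Let $\theta^A$ be a basis of $\C^{2n}$, and let $\mathfrak d^{A'}=\sum_AZ_A^{A'}\theta^A\wedge$. Write an element of $\odot^k\C^2$ as $u=(u_0,\dots,u_k)$, where $u_j$ is the component with $j$ indices equal to $1'$. Up to constant factors, the operators of \cite{SW,W23} are
\[
\begin{array}{lll}
k=0:&\D_0u=\mathfrak d^{0'}\mathfrak d^{1'}u,&\D_1f=(\mathfrak d^{0'}f,\mathfrak d^{1'}f),\\[2pt]
k=1:&\D_0u=\mathfrak d^{0'}u_0+\mathfrak d^{1'}u_1,&\D_1f=\mathfrak d^{0'}\mathfrak d^{1'}f,\\[2pt]
k\geq2:&(\D_0u)_j=\mathfrak d^{0'}u_j+\mathfrak d^{1'}u_{j+1},\quad&(\D_1f)_j=\mathfrak d^{0'}f_j+\mathfrak d^{1'}f_{j+1},
\end{array}
\]
with $0\leq j\leq k-1$ for $\D_0$ and $0\leq j\leq k-2$ for $\D_1$. Thus for $k\geq1$, $\D_0$ applies $\D$ to each pair $(u_j,u_{j+1})$. The order and the weight of $\D_0$ both equal $m$, where $m=1$ for $k\geq1$ and $m=2$ for $k=0$.

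The group is right-type exactly when $(\zeta_0\mathfrak d^{0'}+\zeta_1\mathfrak d^{1'})^2=0$ for all $\zeta$. This is the characteristic identity of such groups in \cite{W23}, and it gives $\D_1\D_0=0$.

If $X_1,\dots,X_4$ are real left invariant vector fields, $T_{ab}=[X_a,X_b]$ and $\Q=\sum\be_aX_a$, then multiplication of quaternions gives
\begin{align}
\Q^*\Q&=-\textstyle\sum X_a^2-\bi(T_{12}-T_{34})-\bj(T_{13}+T_{24})-\bk(T_{14}-T_{23}),\label{QsQ}\\
\Q\,\Q^*&=-\textstyle\sum X_a^2+\bi(T_{12}+T_{34})+\bj(T_{13}-T_{24})+\bk(T_{14}+T_{23}).\label{QQs}
\end{align}
Hence $\D^*\D=\Delta_b+\Theta$, where $\Theta$ is a $2\times2$ matrix of central vector fields. On a right-type group, invariance under $\bi$ and $\bj$ gives, for $X_a=Y_{y\be_a}$,
\begin{equation}\label{rt}
T_{12}=T_{34},\qquad T_{13}=-T_{24},\qquad T_{14}=T_{23}.
\end{equation}
So $\Theta=0$ there. Moreover, the coefficient of $\theta^{2l}\wedge\theta^{2l+1}$ in $\mathfrak d^{0'}\mathfrak d^{1'}$ is $\sum_aX_a^2+i(T_{12}-T_{34})$ with $X_a=Y_{4l+a}$. Consequently, on a right-type group there is for every $k$ a matrix $\mathscr C$ over $\U$ of order $2-m$ with
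\begin{equation}\label{CD}
\mathscr C\D_0=\Delta_bI .
\end{equation}

\begin{lem}\label{l:uc}
Let $G$ be stratified, or let $G=\HH^n$. If $\Omega\subset G$ is connected and $u\in\mathcal A_k(\Omega)$ vanishes on a nonempty open set, then $u=0$.
\end{lem}
\begin{proof}
The argument is Bony's \cite{Bo}. The entries of $\Delta_b+\Theta$ commute with each other. So each component of $u$ is annihilated by the scalar operator $\det(\Delta_b+\Theta)$, or by $\Delta_b$ if $k=0$. This operator has analytic coefficients, and its real characteristic covectors annihilate all $Y_a$.

By Holmgren's theorem \cite[Theorem 8.6.5]{Ho}, every exterior normal to the support of a component is characteristic. A closed set whose exterior normals annihilate a smooth vector field is invariant under the flow of that field \cite[Theorem 8.5.11]{Ho}. The $Y_a$ generate the Lie algebra, so by Chow's theorem the support is empty or equal to $\Omega$.
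\end{proof}

\subsection{The cone $\Sigma$}
For $\lambda\in\R^r$ and $y\in\HH^n$, consider the Pfaffian
\[
\Pf_\lambda(y)=\omega_{12}\omega_{34}-\omega_{13}\omega_{24}+\omega_{14}\omega_{23},\qquad\omega_{ab}=\omega_\lambda(y\be_a,y\be_b).
\]
It can be computed in any positively oriented orthonormal basis of $\HH$. The set
\[
\Sigma^-:=\{\lambda\in\R^r:\Pf_\lambda(y)<0\text{ for all }y\neq0\}
\]
is open.

\begin{lem}\label{l:pf}
Suppose that $\omega_\lambda$ is $\bp$-invariant. Then $\lambda\in\Sigma^-$ if and only if the symmetric form $h(x,y)=\omega_\lambda(x\bp,y)$ is definite. Consequently $\Sigma$ consists of those $\lambda\in\Sigma^-$ for which $\omega_\lambda$ is $\bp$-invariant for some $\bp$.
\end{lem}
\begin{proof}
Complete $\bp$ to an orthonormal basis $1,\bp,\bq,\bp\bq$. Since $\omega_\lambda(x,y)=h(x,y\bp)$ and $h$ is $\bp$-invariant,
\[
\Pf_\lambda(y)=h(y,y\bq)^2+h(y,y\bp\bq)^2-h(y,y)h(y\bq,y\bq).
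\]
If $h$ is not definite, there is $y\neq0$ with $h(y,y)=0$, and then $\Pf_\lambda(y)\geq0$. Suppose $h$ is definite. The vectors $y\bq$ and $y\bp\bq$ are $h$-orthogonal, have the same $h$-length, and do not span a space containing $y\neq0$. Bessel's inequality gives $\Pf_\lambda(y)<0$. For the last claim, note that replacing $\bp$ by $-\bp$ changes the sign of $h$.
\end{proof}

On a right-type group $\Pf_\lambda$ is a sum of squares by \eqref{rt}, so $\Sigma=\Sigma^-=\emptyset$. If $n=1$, then $S_\lambda(\zeta)$ is given by a single quadratic form in $\zeta$, which has a nontrivial zero. So $\Sigma=\Sigma^-$ when $n=1$.

\section{The $L^2$ estimate}
Let $f^\lambda(x)=\int e^{-i\lambda\cdot t}f(x,t)\,dt$. For $L\in\U$, let $L^\lambda$ be the operator on $\HH^n$ obtained by replacing $\partial_t$ with $i\lambda$. Fix a ball $\BB=\{|x|<R\}\subset\HH^n$. Elements of the Sobolev space $H_0^m(\BB)$ are extended by zero, and $\|\cdot\|$ is the $L^2$ norm.

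\begin{prop}\label{p:est}
There is a constant $C$, depending only on $R,n,k$, such that
\[
\|v\|\leq C\|\D_0^\lambda v\|\qquad\text{for all }v\in H_0^m(\BB,\mathscr V_0)\text{ and }\lambda\in\R^r\setminus\Sigma^-.
\]
\end{prop}
\begin{proof}
We may take $v\in C_0^\infty(\BB)$. For $|e|=1$, the operator $Y_e^\lambda$ is skew-adjoint, and its commutator with the function $\langle x,e\rangle$ is $1$. Hence
\begin{equation}\label{poin}
\|v\|\leq2R\|Y_e^\lambda v\|.
\end{equation}
If $k=0$, this gives $\|v\|^2\leq4R^2(\Delta_b^\lambda v,v)$, and we conclude by \eqref{CD}. For $k\geq1$ it suffices to treat $\D$.

Choose a unit vector $y$ with $\Pf_\lambda(y)\geq0$. By the normal form of antisymmetric forms, there is a positively oriented orthonormal basis $(\be_a')$ of $\HH$ in which the only possibly nonzero $\omega_\lambda(y\be_a',y\be_b')$ with $a<b$ are
\[
\mu_1=\omega_\lambda(y\be'_1,y\be'_2),\qquad\mu_2=\omega_\lambda(y\be'_3,y\be'_4),\qquad|\mu_1|\geq|\mu_2|.
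\]
Since $\mu_1\mu_2\geq0$, we have $|\mu_1-\mu_2|\leq|\mu_1|$. Write $\be_a'=c\be_ac'$ with unit quaternions $c,c'$. Put $X_a=Y^\lambda_{y\be_a'}$ and $w=(w_0,w_1)^t=\tau(c')\varepsilon v$. Then
\[
\tau(\Q_y)^\lambda\varepsilon v=\tau(c)\sum_a\tau(\be_a)X_aw .
\]
By \eqref{Qy}, the Cauchy-Schwarz inequality and \eqref{QsQ},
\[
\|\D^\lambda v\|^2\geq\Big\|\sum_a\tau(\be_a)X_aw\Big\|^2=\sum_a\|X_aw\|^2+(\mu_1-\mu_2)(\|w_0\|^2-\|w_1\|^2).
\]
As $[X_1,X_2]=i\mu_1$, we have $|\mu_1|\|w\|^2\leq\|X_1w\|^2+\|X_2w\|^2$. Therefore $\|\D^\lambda v\|\geq\|X_3w\|\geq\|v\|/(2R)$ by \eqref{poin}.
\end{proof}

Under (ii), either $\Sigma^-=\emptyset$ and the estimate holds for all real $\lambda$, or $\Sigma^-\neq\Sigma$. In the second case $G$ is not right-type, $k\geq1$ and $n\geq2$. We show that $k$-CF functions then satisfy an equation in $t$ alone.

We use Gabber's theorem \cite{Ga} in this form: if $M$ is a finitely generated $\U$-module with a good filtration, then the radical of the annihilator of ${\rm gr}\,M$ in $\C[\xi,\lambda]$ is closed under the Poisson bracket. Here the bracket is
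\[
\{g,g'\}=\omega_\lambda(d_\xi g,d_\xi g'),\qquad d_\xi g=\sum_a(\partial g/\partial\xi_a)Y_a .
\]

\begin{prop}\label{p:tor}
If $\Sigma^-\neq\Sigma$, there are a nonzero homogeneous polynomial $\Pi$ and a matrix $\mathscr R$ over $\U$ such that $\mathscr R\D_0=\Pi(\partial_t)I$.
\end{prop}
\begin{proof}
Again it suffices to treat $\D$. Let $O\subset\C^r$ be the set of $\lambda$ such that $\omega_\lambda$ is nondegenerate and $S_\lambda(\zeta)\neq0$ for all $\zeta\neq0$. It is Zariski open, since $\C P^1$ is projective. It contains $\Sigma^-\setminus\Sigma$, by Lemmas \ref{l:span} and \ref{l:pf} and because $\Pf_\lambda$ vanishes on the kernel of $\omega_\lambda$.

Let $M$ be the quotient of $\U^{1\times2}$ by the left submodule $M'$ generated by the rows of $\D$, filtered by order. Let $\mathfrak J$ be the radical of the annihilator of ${\rm gr}\,M$, and let $V\subset\C^{4n+r}$ be its zero set. By Cramer's rule, $\mathfrak J$ contains the minors $g_{AB}=z_A^{0'}z_B^{1'}-z_A^{1'}z_B^{0'}$.

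Suppose $(\xi,\lambda)\in V$ with $\lambda\in O$ and $\xi\neq0$. Then $z_A^{A'}=\alpha_A\eta^{A'}$ for some nonzero $\alpha,\eta$. At this point
\[
d_\xi g_{AB}=\alpha_AZ_B(\zeta)-\alpha_BZ_A(\zeta),\qquad\zeta=(-\eta^{1'},\eta^{0'})^t .
\]
By Gabber's theorem, the form $S_\lambda(\zeta)$ vanishes on the hyperplane $\ker\alpha$. So $S_\lambda(\zeta)=\alpha\wedge\alpha'$ for some $\alpha'$. As $S_\lambda(\zeta)\neq0$, the vector $\alpha$ lies in a two-dimensional space determined by $\lambda$ and $[\zeta]\in\C P^1$. Thus the fibres of $V$ over $O$ have dimension at most $3$.

If the projection $V\to\C^r$ had dense image, it would be a submersion at some smooth point of $V$ over $O$. The tangent space of the fibre at that point is the common kernel of the $d_\xi g$, $g\in\mathfrak J$. So these differentials span a space of dimension at least $4n-3>2n$. By Gabber's theorem this space is isotropic for the nondegenerate form $\omega_\lambda$, which is impossible.

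Since $V$ is a cone, some nonzero homogeneous polynomial $\Pi(\lambda)$ therefore vanishes on $V$. After passing to a power, $\Pi$ annihilates ${\rm gr}\,M$. Let $d=\deg\Pi$. Then each row of $\Pi(\partial_t)I$ differs from an element of $M'$ by terms of order less than $d$. Such terms have weight less than $2d$. Since $M'$ is graded by weight, the rows of $\Pi(\partial_t)I$ lie in $M'$.
\end{proof}

\section{Hartogs' phenomenon}
\subsection{The nonhomogeneous equation}
Let $f$ be a $\mathscr V_1$-valued distribution, or a column over $\U$ of the same size. If $G$ is right-type, we call $f$ \emph{compatible} when $\D_1f=0$. Otherwise we call it compatible when $Lf=0$ for every row $L$ over $\U$ with $L\D_0=0$. In both cases only rows that are homogeneous in weight need to be tested, and anything that is locally of the form $\D_0u$ is compatible.

\begin{lem}\label{l:alg}
Assume {\rm(iii)}. Every compatible column $F$ over $\U$ equals $\D_0W$ for some column $W$ over $\U$.
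\end{lem}
\begin{proof}
Put $\widetilde\D_0=\D_0$ if $n\geq2$. If $n=1$, let $\widetilde\D_0$ be $\D_0$ with the rows of $\D_1\D_0$ appended. The entries of $\D_1\D_0$ are then central vector fields, so $\widetilde\D_0$ has order $m$.

We claim that $\sigma(\widetilde\D_0)$ is injective outside an algebraic subset of $\C^{4n+r}$ of codimension at least two. It is injective where $z$ has rank two. For $n\geq2$ the remaining set has codimension $2n-1\geq3$.

For $n=1$ the remaining set is the irreducible hypersurface $\det z=0$. At a point of it with $\ker z=\C\zeta$, the kernel of $\sigma(\D_0)$ is spanned by $(\zeta_0^{k-j}\zeta_1^j)_j$. The appended rows send this vector to $\big(\zeta_0^{k-2-j}\zeta_1^j\,S_\lambda(\zeta)_{01}\big)_j$. This is nonzero for some $\lambda,\zeta$ because $G$ is not right-type. The claim follows.

By the claim and Cramer's rule, we have:
\begin{equation}\label{reg}
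\text{if $w$ is rational and $\sigma(\widetilde\D_0)w$ is polynomial, then $w$ is polynomial.}
\end{equation}

Suppose that $G$ is right-type, so that $n\geq2$. If $F\neq0$, then $\sigma(\D_1)\sigma(F)=0$. Where $z$ has rank two, the symbols of $\mathfrak d^{0'},\mathfrak d^{1'}$ are exterior multiplications by two independent $1$-forms. At such points $\ker\sigma(\D_1)={\rm im}\,\sigma(\D_0)$; this is immediate for $k=0,1$ and is Cartan's lemma for $k\geq2$. So $\sigma(F)=\sigma(\D_0)w$ with $w$ rational and homogeneous. By \eqref{reg}, $w=\sigma(W_1)$ for a column $W_1$ over $\U$. Then $F-\D_0W_1$ is compatible and of lower order, and we conclude by induction.

Suppose that $G$ is not right-type. The Noetherian domain $\U$ has a skew field of fractions, in which finitely many elements have common left and common right denominators. Every row over this field that annihilates $\D_0$ annihilates $F$. By linear algebra,
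\[
\D_0W'=Fp
\]
for a column $W'$ over $\U$ and some $0\neq p\in\U$. Hence $\widetilde\D_0W'=\widetilde Fp$ for a column $\widetilde F$ over $\U$. If $W'\neq0$, taking symbols and using \eqref{reg} gives $\sigma(W')/\sigma(p)=\sigma(W_1)$ for some $W_1$. Replace $(W',F)$ by $(W'-W_1p,\,F-\D_0W_1)$. This lowers the order of $W'$. After finitely many steps $W'=0$, and then $F=0$.
\end{proof}

Let $\mathcal P'$ be the algebraic dual of the space of polynomials on $G$. Differential operators with polynomial coefficients act on it by transposition, and every compactly supported distribution defines an element of it. Let $\delta$ be the Dirac measure at $0$. By the Poincar\'e-Birkhoff-Witt theorem, $L\mapsto L\delta$ identifies $\U_j$ with the dual of the space of polynomials of weight $j$, where $x$ has weight $1$ and $t$ has weight $2$. Thus
\begin{equation}\label{prod}
\mathcal P'=\prod_{j\geq0}\U_j\delta\qquad\text{as a left $\U$-module.}
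\end{equation}

\begin{lem}\label{l:ent}
Assume {\rm(iii)}. Let $f$ be compatible, continuous and compactly supported in $\BB\times\R^r$. There is an entire map $\C^r\ni\lambda\mapsto v^\lambda\in H_0^m(\BB,\mathscr V_0)$ with $\D_0^\lambda v^\lambda=f^\lambda$.
\end{lem}
\begin{proof}
\emph{Step 1: a formal solution.} Write $f=\sum F_j\delta$ as in \eqref{prod}. Each $F_j$ is compatible. By Lemma \ref{l:alg}, $F_j=\D_0W_j$, and we may take $W_j$ of weight $j-m$. So $w=\sum W_j\delta$ solves $\D_0w=f$ in $\mathcal P'$.

For a multi-index $\gamma$, define a functional $w_\gamma$ on polynomials $p(x)$ by
\[
\langle w_\gamma,p\rangle=\langle w,\,p(x)(-it)^\gamma/\gamma!\rangle .
\]
The same formula applied to $f$ gives the Taylor coefficients $f_\gamma\in L^2(\BB)$ of $f^\lambda$. As formal power series in $\lambda$,
\begin{equation}\label{formal}
\D_0^\lambda\sum_\gamma\lambda^\gamma w_\gamma=\sum_\gamma\lambda^\gamma f_\gamma .
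\end{equation}

\emph{Step 2: each $w_\gamma$ is given by an element of $H_0^m(\BB)$.} Let $\widehat\D_0$ be $\D_0^\lambda$ at $\lambda=0$. It is the $k$-Cauchy-Fueter operator on $\HH^n$, and $\D_0^\lambda-\widehat\D_0$ has order less than $m$. By \eqref{CD} for $\omega=0$, there is an operator $\widehat{\mathscr C}$ with constant coefficients, of order $2-m$, such that $\widehat{\mathscr C}\widehat\D_0$ is the Euclidean Laplacian $\Delta$.

We use induction on $|\gamma|$. By \eqref{formal} and the induction hypothesis, $\widehat\D_0w_\gamma$ is given by an element of $L^2(\BB)$. So $\Delta w_\gamma$ is given by some $g\in H^{m-2}(\R^{4n})$ supported in $\overline\BB$. In particular $g$ annihilates all harmonic polynomials.

Let $v_\gamma\in H^m_{\rm loc}$ be the Newtonian potential with $\Delta v_\gamma=g$. Expanding the Newtonian kernel in harmonic polynomials shows that $v_\gamma=0$ for $|x|>R$. Hence $v_\gamma\in H_0^m(\BB)$. Since $\Delta$ is surjective on polynomials, $\Delta(w_\gamma-v_\gamma)=0$ implies $w_\gamma=v_\gamma$.

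Polynomials are dense in $L^2(\BB)$. So \eqref{formal}, with $v_\gamma$ in place of $w_\gamma$, is an identity of formal series with coefficients in $L^2(\BB)$.

\emph{Step 3: analytic continuation.} The operators $\D_0^\lambda:H_0^m(\BB)\to L^2(\BB)$ depend polynomially on $\lambda\in\C^r$. The operator $\widehat{\mathscr C}\D_0^\lambda$ is $\Delta I$ plus terms of lower order with polynomial coefficients. By the elliptic estimate and Rellich's lemma, $\D_0^\lambda$ has closed range. It is also injective, because an element of its kernel is real analytic on $\R^{4n}$ and compactly supported.

Given $\lambda_0$, let $\Lambda$ be a bounded left inverse of $\D_0^{\lambda_0}$. Near $\lambda_0$, the operator $\Lambda^\lambda=(\Lambda\D_0^\lambda)^{-1}\Lambda$ is a holomorphic left inverse of $\D_0^\lambda$. There $f^\lambda$ lies in the range of $\D_0^\lambda$ exactly when the holomorphic function
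\[
(1-\D_0^\lambda\Lambda^\lambda)f^\lambda
\]
vanishes. For $\lambda_0=0$ its Taylor series is zero, by Step 2 and $(1-\D_0^\lambda\Lambda^\lambda)\D_0^\lambda=0$. So the set of $\lambda$ for which $f^\lambda$ lies in the range has nonempty interior. This interior is closed by the identity theorem, and hence is $\C^r$. The unique solution $v^\lambda$ is locally $\Lambda^\lambda f^\lambda$, so it is entire.
\end{proof}

\begin{thm}\label{t:solve}
Assume {\rm(i)--(iii)}. If $f$ is a compatible distribution with compact support, there is a distribution $v$ with $\D_0v=f$ which vanishes on the unbounded component of $G\setminus\supp f$.
\end{thm}
\begin{proof}
By Lemma \ref{l:uc}, it suffices to find a solution that vanishes for large $|x|$.

First let $f\in C_0^M$, where $M$ is the order of $\mathscr R$ in Proposition \ref{p:tor} if $\Sigma^-\neq\emptyset$, and $M=0$ otherwise. Choose $\BB$ and $v^\lambda$ as in Lemma \ref{l:ent}. We claim that $\|v^\lambda\|$ is bounded on $\R^r$. If $\Sigma^-=\emptyset$, this follows from Proposition \ref{p:est}.

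Otherwise $\Pi(i\lambda)v^\lambda=(\mathscr Rf)^\lambda$, which is bounded in $L^2(\BB)$ for $|{\rm Im}\,\lambda|\leq1$. We apply Malgrange's division argument \cite{Ma}. Fix a real unit vector $\vartheta$ with $\Pi(\vartheta)\neq0$. For real $\lambda$, the polynomial $p(\rho)=\Pi(i\lambda+i\rho\vartheta)$ has degree $d=\deg\Pi$ and leading coefficient $\Pi(i\vartheta)$. The maximum principle for $\rho^d\,\overline{p(1/\overline\rho)}\,v^{\lambda+\rho\vartheta}$ on the unit disc gives
\[
|\Pi(\vartheta)|\,\|v^\lambda\|\leq\max_{|\rho|=1}\|(\mathscr Rf)^{\lambda+\rho\vartheta}\|,
\]
which proves the claim. The inverse Fourier transform of $v^\lambda$ is now a tempered distribution $v$ supported in $\overline\BB\times\R^r$, with $\D_0v=f$.

For general $f$, let $\widetilde\Delta$ be the sum of the squares of a basis of the right invariant vector fields. It is elliptic. Cutting off a local fundamental solution of a high power of it, we get $\delta=\widetilde\Delta^NE+\psi$. Here $\psi\in C_0^\infty$, and $E$ has compact support and any prescribed finite smoothness. Then
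\[
f=\widetilde\Delta^N(E*f)+\psi*f .
\]
Convolution on the left commutes with $\U$. So $E*f$ and $\psi*f$ are compatible, and we can arrange that both lie in $C_0^M$. Let $v_1,v_2$ be the corresponding solutions. Since $\widetilde\Delta$ commutes with $\D_0$, we can take $v=\widetilde\Delta^Nv_1+v_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:eq}]
Here $\Sigma=\emptyset$, so Theorem \ref{t:solve} applies. Uniqueness follows from Lemma \ref{l:uc}. Smoothness follows from \eqref{CD} and the hypoellipticity of $\Delta_b$ on a stratified group \cite{Ho67}.
\end{proof}

\subsection{Proof of Hartogs' phenomenon}
Assume (i)--(iii), and let $u\in\mathcal A_k(\Omega\setminus K)$ with $K\neq\emptyset$. We use Ehrenpreis' cut-off argument \cite{Eh}. Choose $\chi\in C_0^\infty(\Omega)$ equal to $1$ near $K$, and regard $(1-\chi)u$ as a distribution on $\Omega$. Then $f=\D_0((1-\chi)u)$ is supported in $\supp\chi$, and its extension by zero to $G$ is compatible. Let $v$ be given by Theorem \ref{t:solve}, and put
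\[
U=(1-\chi)u-v\in\mathcal A_k(\Omega).
\]
Let $\Omega'$ be the unbounded component of $G\setminus\supp\chi$. Its boundary is a nonempty subset of $\Omega$, so $\Omega'\cap\Omega$ is a nonempty open subset of $\Omega\setminus K$. On it $\chi=0$ and $v=0$, so $U=u$ there. By Lemma \ref{l:uc}, $U=u$ on $\Omega\setminus K$. This proves the sufficiency in Theorem \ref{t:G}. \qed

\section{The counterexamples}
\subsection{The seven-dimensional group and its quotients}
Let $n=1$, and write points of $\mathscr H$ as $(y,s)$. Put
\[
w=|y|^2+s,\qquad N=|w|^2,\qquad P=N-2\overline ywy=|s|^2-|y|^4-2\overline ysy .
\]
Then $|P|=N$. Define $\zeta:\mathscr H\setminus\{0\}\to\C^2$ by $\zeta^\sharp=F:=\overline P^{-1}=N^{-2}P$, and set
\begin{equation}\label{ex}
u_j=N^{-2}\zeta_0^{k-j}\zeta_1^j,\qquad j=0,\dots,k .
\end{equation}
For $k=0$ this is a multiple of Kaplan's fundamental solution \cite{Ka}. For $k\geq1$ the formula is suggested by the Kelvin transform of a constant, but we verify it directly.

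\begin{prop}\label{p:seven}
The function \eqref{ex} is $k$-CF on $\mathscr H\setminus\{0\}$ and has no $k$-CF extension across $0$. On every stratified right-type group with $n=1$ there is likewise a $k$-CF function with a nonremovable isolated singularity.
\end{prop}
\begin{proof}
For $e\in\HH$ we have $Y_ey=e$ and $Y_es=y\overline e-e\overline y$, so $Y_ew=2y\overline e$. Using $2|y|^2=w+\overline w$, we obtain
\begin{equation}\label{der}
Y_eN=2\overline e\,\overline wy+2\overline ywe,\qquad Y_eP=-4\overline ewy .
\end{equation}
It follows that $\sum(Y_aN)^2=16N|y|^2$ and $\sum Y_a^2N=48|y|^2$. Hence $\Delta_bN^{-2}=0$, which is the case $k=0$.

Let $\Q=\sum\be_aY_a$. By \eqref{der},
\[
\Q N=4\overline wy,\qquad\Q P=-16wy,\qquad(\Q N)P=4N(\overline w-2|y|^2)y=-4Nwy .
\]
So $\Q(N^{-4}P)=0$, that is, $\D(N^{-2}\zeta)=0$. This is the case $k=1$.

Next, $Y_eF=-F(Y_e\overline P)F=ceF$, where $c=4F\overline y\,\overline w$ does not depend on $e$. Fix a point and let $\bp=F\bi F^{-1}$ at this point. There
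\[
\big((Y_e+iY_{e\bp})\zeta\big)^\sharp=ceF+ce\bp F\bi=0 .
\]
By Lemma \ref{l:span}, the vector fields $Z_A(\zeta)$ annihilate $\zeta_0$ and $\zeta_1$. For $g=\zeta_0^{k-1-j}\zeta_1^j$, the Leibniz rule now gives
\[
\big(\D(u_j,u_{j+1})^t\big)_A=g\,\big(\D(N^{-2}\zeta)\big)_A+N^{-2}Z_A(\zeta)g=0 .
\]
Thus $u$ is $k$-CF for every $k$. It is homogeneous of degree $-8-4k$, and $u(0,s)$ is $|s|^{-4-2k}$ times a fixed nonzero vector.

Now let $G$ be stratified and right-type with $n=1$. By \eqref{rt}, $\omega(x,y)=4\pi({\rm Im}\,x\overline y)$ for a linear map $\pi:{\rm Im}\,\HH\to\R^r$, which is onto by (i). The map $(y,s)\mapsto(y,\pi s)$ carries the fields $Y_e$ of $\mathscr H$ to those of $G$. Put
\[
u_*(y,t)=\int_{\pi s=t}u(y,s)\,ds,\qquad(y,t)\neq0,
\]
so that $u_*=u$ when $G=\mathscr H$. The fibres have dimension at most two, while $u$ and its derivatives are $O(|s|^{-4})$ as $|s|\to\infty$, locally uniformly in $y$. So $u_*$ is smooth and $k$-CF on $G\setminus\{0\}$. It is homogeneous of negative degree and $u_*(0,t)\neq0$, so it is unbounded near $0$. A $k$-CF extension would be smooth, by \eqref{CD} and the hypoellipticity of $\Delta_b$. Hence there is none.
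\end{proof}

\subsection{The case $n=k=1$}
\begin{prop}\label{p:11}
If $n=k=1$ and {\rm(i)}, {\rm(ii)} hold, then Hartogs' phenomenon fails.
\end{prop}
\begin{proof}
Here $\Sigma^-=\Sigma$ is open, hence empty. By \eqref{QQs}, $\D\D^*=\Delta_b+T$, where $T$ is a traceless matrix of central vector fields. In particular $T$ commutes with $\D\D^*$. If $T$ were zero, then $\Pf_\lambda=-(\omega_{12}^2+\omega_{13}^2+\omega_{14}^2)$ would be negative for all $\lambda\neq0$ by (i). So $T\neq0$.

Let $\Omega$ be an open Euclidean ball in $G$, and let $K\subset\Omega$ be a concentric closed ball. Choose $\varphi\in C_0^\infty(K)$ with integral $1$. Proposition \ref{p:est} and Plancherel's theorem give $\|g\|\leq C^2\|\D^*\D g\|$ for $g\in C_0^\infty(\Omega)$. By the Hahn-Banach theorem, for each $c\in\C^2$ there is $g_c\in L^2(\Omega)$ with $\D^*\D g_c=\varphi c$. Put $u_c=\D^*T\D g_c$. Then
\[
\D u_c=T\D\D^*\D g_c=T\D(\varphi c),
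\]
so $u_c\in\mathcal A_1(\Omega\setminus K)$.

Suppose that every $u_c$ has an extension $U_c\in\mathcal A_1(\Omega)$. Then $v_c=u_c-U_c$ has compact support and $\D v_c=T\D(\varphi c)$. Take the components of weight $3$ in \eqref{prod}, for the two basis vectors $c$. We get $\D W=T\D$ for a $2\times2$ matrix $W$ over $\U_2$.

Since $\det z\not\equiv0$, the matrix $W$ has order at most one, so its entries are central vector fields. Thus $z\,\sigma(W)(\lambda)=\sigma(T)(\lambda)\,z$ for all complex $2\times2$ matrices $z$. This forces $\sigma(T)$ to be scalar. As it is traceless, $T=0$, a contradiction.
\end{proof}

\subsection{The necessity of (i) and (ii)}
\begin{prop}\label{p:cone}
If $\Sigma$ has an interior point, there is $u\in\mathcal A_k(G\setminus\{0\})$ which does not extend across $0$ even as a distribution.
\end{prop}
\begin{proof}
Let $\Gamma\subset\Sigma$ be a nonempty open cone. For $\lambda\in\Gamma$, let $\bp=\bp(\lambda)$ be as in the definition of $\Sigma$. Consider the linear functional $\bq\mapsto\sum_a\omega_\lambda(e_a\bq,e_a)$ on ${\rm Im}\,\HH$, where $(e_a)$ is any real orthonormal basis of $\HH^n$. It is positive at $\bp$. It vanishes for $\bq\perp\bp$, as one sees by replacing $e_a$ with $e_a\bp$. So $\bp(\lambda)$ is the normalization of a linear function of $\lambda$. After shrinking $\Gamma$, we can lift it through the Hopf map to a smooth function $\zeta(\lambda)\neq0$, homogeneous of degree $0$.

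Put $g_\lambda(x)=\exp(-\frac14\omega_\lambda(x\bp,x))$. Differentiation gives $(Y_e^\lambda+iY_{e\bp}^\lambda)g_\lambda=0$. By Lemma \ref{l:span}, $\D_0^\lambda$ annihilates $\big(g_\lambda\zeta_0^{k-j}\zeta_1^j\big)_j$. Fix a nonzero function $a$ on $\R^r\setminus\{0\}$ which is smooth, homogeneous of degree $0$ and supported in $\Gamma$. For $\nu=0,1,\dots$, the inverse Fourier transforms
\[
u^{(\nu)}_j(x,t)=\int e^{i\lambda\cdot t}g_\lambda(x)\,\zeta_0(\lambda)^{k-j}\zeta_1(\lambda)^j\,a(\lambda)|\lambda|^\nu\,d\lambda
\]
define $k$-CF distributions $u^{(\nu)}$ on $G$, homogeneous of degree $-2\nu-2r$.

For $x\neq0$ the integral converges absolutely, and $u^{(\nu)}(x,\cdot)\not\equiv0$. The $\lambda$-derivatives of order $l$ of the amplitude are $O(|\lambda|^{\nu-l})$ uniformly in $x$. So integration by parts in the region $|\lambda|\geq1$ shows that $u^{(\nu)}$ is continuous for $t\neq0$ as well.

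By Baire's theorem, there is a test function $\psi$ supported in a fixed closed shell around $0$ with $\langle u^{(\nu)},\psi\rangle\neq0$ for all $\nu$. Choose $c_\nu\in\C$ such that
\[
c_\nu\langle u^{(\nu)},\psi\rangle>0,\qquad|c_\nu u^{(\nu)}|\leq1/\nu!\quad\text{on }\{|x|^4+|t|^2=1\}.
\]
By homogeneity, $u=\sum c_\nu u^{(\nu)}$ converges locally uniformly on $G\setminus\{0\}$, and so it is $k$-CF there. For $\psi_\epsilon(x,t)=\psi(x/\epsilon,t/\epsilon^2)$,
\[
\langle u,\psi_\epsilon\rangle=\sum_\nu c_\nu\langle u^{(\nu)},\psi\rangle\,\epsilon^{4n-2\nu}.
\]
This grows faster than every power of $1/\epsilon$ as $\epsilon\to0$, which is impossible for a distribution defined near $0$.
\end{proof}

\begin{prop}\label{p:ns}
If $G$ is not stratified, then Hartogs' phenomenon fails.
\end{prop}
\begin{proof}
After a linear change of $t$, we have $G=G_0\times\R^d$ with $d\geq1$, where $G_0$ is stratified or equal to $\HH^n$. The operator $\D_0$ acts only on $G_0$. Take concentric open balls $B_0\Subset B_1\subset G_0$ and $B_0'\Subset B_1'\subset\R^d$. Let $\Omega=B_1\times B_1'$ and $K=\partial B_0\times\overline{B_0'}$. Then $\Omega\setminus K$ is connected.

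Choose a real function $0\neq\varphi\in C_0^\infty(B_0')$ and a vector $0\neq c\in\mathscr V_0$. Let $u=\varphi(t')c$ on $B_0\times B_1'$, and let $u=0$ elsewhere. Then $u\in\mathcal A_k(\Omega\setminus K)$. If $U$ were an extension, $\int U\varphi\,dt'$ would be $k$-CF on $B_1$, a nonzero constant on $B_0$, and zero outside $\overline{B_0}$. This contradicts Lemma \ref{l:uc}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t:G} and \ref{t:H}]
Sufficiency was proved in Section 4. Conditions (i) and (ii) are necessary by Propositions \ref{p:ns} and \ref{p:cone}. If they hold and (iii) fails, then $n=1$, and either $G$ is right-type or $k=1$. These cases are covered by Propositions \ref{p:seven} and \ref{p:11}. Since $\Sigma=\emptyset$ on right-type groups, the last statement of Theorem \ref{t:G} follows. Together with \eqref{ex}, it gives Theorem \ref{t:H}.
\end{proof}

\section{The quadratic hypersurfaces}
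On $\{{\rm Re}\,q_{n+1}=\phi(q')\}$ we use the coordinates $x=q'$ and $t={\rm Im}\,q_{n+1}$. As in \cite[Section 5]{SW}, the operator $\D_0$ is built from the tangential vector fields
\[
\Q_l=\overline\partial_{q_{l+1}}+\overline\partial_{q_{l+1}}\phi\cdot(\bi\partial_{t_1}+\bj\partial_{t_2}+\bk\partial_{t_3}),
\]
and $k$-CF means $\D_0u=0$. (The full boundary operator of \cite{W23} has a second component, which we do not impose.)

\begin{proof}[Proof of Corollary \ref{c:S}]
Let $\phi(\cdot,\cdot)$ be the symmetric bilinear form of $\phi$. The real components of the $\Q_l$ are the fields $\partial_e+b(x,e)\cdot\partial_t$, where
\[
\lambda\cdot b(x,e)=-2\phi(x,e\lambda),\qquad\lambda\in{\rm Im}\,\HH=\R^3 .
\]
In the coordinates $(x,\,t-\frac12b(x,x))$ they become the fields $Y_e$ of the group \eqref{mul} with
\[
\omega_\lambda(x,y)=2\phi(x\lambda,y)-2\phi(x,y\lambda).
\]
For $\bp\in\mathbb S^2$, the form $\omega_\bp$ is $\bp$-invariant, and
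\[
\omega_\bp(x\bp,x)=-2\big(\phi(x)+\phi(x\bp)\big).
\]
So (i) says that none of these quadratic forms is zero. By Lemma \ref{l:pf}, $\Sigma=\Sigma^-$ is open, and $\bp\in\Sigma$ exactly when the corresponding form is definite. So (ii) says that none of them is definite. The corollary now follows from Theorem \ref{t:G}.
\end{proof}

For the model hypersurface of \cite{SW}, with $\phi=\sum_l(|x_l|^2-4({\rm Re}\,x_l)^2)$, all these forms have signature $(2n,2n)$. For the boundary of the Siegel upper half space, $\phi=|x|^2$, they are all definite. Hence Hartogs' phenomenon fails on the left quaternionic Heisenberg group for every $k\geq1$, and by Proposition \ref{p:cone} this is so in every dimension.

\end{document}
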